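\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\bAut}{\operatorname{\mathbf{Aut}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
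\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}

\title[Kostant sections in characteristic dividing the order]{Kostant sections for cyclic gradings on simple Lie algebras in characteristic dividing the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(G\) be a simple algebraic group over an algebraically closed field \(K\) of characteristic \(p>0\), and let \(\g=\bigoplus_{i\in\Z_m}\g_i\) be the grading of its Lie algebra defined by a morphism \(\bmu_m\to\bAut G\). Vinberg's invariant theory for the action of \(G_0\) on \(\g_1\) is known to hold if \(p\) is good and does not divide \(m\). We treat the case \(p\mid m\), with no other restriction on \(p\). We prove that \(K[\g_1]^{G_0}\) is a polynomial algebra with the same degrees as in characteristic \(0\), that \(K[\g_1]\) is free over it, and that Popov's conjecture on the existence of a Kostant section holds. This includes the bad primes, at which the corresponding statement for \(p\nmid m\) is false. We also show that one of Vinberg's theorems does not extend: for \(p=m=2\), the null cone can contain infinitely many orbits.
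\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a simple algebraic group of adjoint type over an algebraically closed field \(K\), and let \(\g\) be its Lie algebra. A morphism of affine group schemes \(\theta\colon\bmu_m\to\bAut G\) defines a grading \(\g=\bigoplus_{i\in\Z_m}\g_i\). The identity component \(G_0\) of the fixed subgroup of \(\theta\) is reductive and acts on \(\g_1\). The Krull dimension of \(K[\g_1]^{G_0}\) is called the \emph{rank} of the grading. The common zeros of the homogeneous invariants of positive degree form the \emph{null cone}. An affine subspace \(\Sigma\subseteq\g_1\) is a \emph{Kostant section}, or \emph{Kostant--Weierstrass slice}, if restriction of functions is an isomorphism \(K[\g_1]^{G_0}\to K[\Sigma]\). If such a section exists, then \(K[\g_1]^{G_0}\) is a polynomial algebra.

In characteristic \(0\), Vinberg~\cite{Vin} proved that \(K[\g_1]^{G_0}\) is polynomial, that \(K[\g_1]\) is free over it, and that the null cone has finitely many orbits. Sections were constructed by Kostant~\cite{Kos} for \(m=1\) and by Kostant and Rallis~\cite{KR} for \(m=2\). Popov~\cite{Pop} conjectured that they exist in general. Panyushev~\cite{Pan} proved this when \(\g_1\) contains a regular nilpotent element. Levy~\cite{Le1} extended Vinberg's theory to good characteristic \(p\nmid m\). The conjecture was then established, in characteristic \(0\) and for \(p\nmid m\) not too small, by Levy~\cite{Le1,Le2} and by Reeder, Levy, Yu and Gross~\cite{RLYG}.

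These works rest on Cartan subspaces, which consist of semisimple elements of \(\g_1\). If \(p\mid m\), then \(\g_1\) has no nonzero semisimple elements, because all iterated \(p\)-th powers of an element of \(\g_1\) lie in components of degree different from \(1\). This case nevertheless occurs in the Moy--Prasad filtrations of \(p\)-adic groups and in arithmetic invariant theory. Fintzen and Romano~\cite{FR} and Fintzen~\cite{Fin} showed that the existence of stable and of semistable vectors does not depend on \(p\). Individual representations have been studied in all characteristics through the geometry of curves, for example \(K^5\otimes\Lambda^2K^5\) by Fisher~\cite{Fis} and \(\Lambda^3K^9\) by Rains and Sam~\cite{RS}. As far as we know, the structure of \(K[\g_1]^{G_0}\) for \(p\mid m\) has remained open in general.

We determine it here. \emph{If \(p\mid m\), then \(\g_1\) has a Kostant section, the algebra \(K[\g_1]^{G_0}\) is polynomial with the same degrees as in characteristic \(0\), and \(K[\g_1]\) is free over it} (Theorem~\ref{thm:main}). The prime \(p\) may be bad for \(G\). For bad primes not dividing \(m\), which we do not treat, the invariants need not be polynomial (Remark~\ref{rem:tame}).

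Our starting point is the approach of Kochetov and Yadav~\cite{KY}, who extended an observation of Serre~\cite{Ser}. They showed that the infinitesimal part of \(\bmu_m\) can be moved into a maximal torus, so that \(\theta\) is described by lattice data independent of \(K\). We use this twice. First, it lifts \(\theta\) to characteristic \(0\). Second, if \(\g_1\) contains a sum \(e\) of simple root vectors, then the action of \(\bmu_p\) forces all heights occurring in \(\g_0\) to be divisible by \(p\). The obstruction to Kostant's construction is the kernel of \(\ad e\) in negative heights, and we show that this kernel lies in heights congruent to \(-1\) modulo \(p\). It therefore does not meet \(\g_0\). The usual transversality of the slice can still fail, and we replace it by a properness argument.

Section~\ref{sec:prelim} sets up the integral models and recalls what we need from characteristic \(0\). Section~\ref{sec:ad} proves the statement about \(\ad e\) (Proposition~\ref{prop:injective}). In Section~\ref{sec:principal} we construct sections over the ring of Witt vectors, which settles all inner gradings (Corollary~\ref{cor:inner}). The remaining outer gradings are treated in Section~\ref{sec:outer}. Section~\ref{sec:applications} contains the main theorem, some examples, and a grading with infinitely many orbits in the null cone (Theorem~\ref{thm:infinite}).

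From now on, \(K\) has characteristic \(p>0\). We write \(\cO\) for its ring of Witt vectors and \(\Omega\) for an algebraic closure of the fraction field of \(\cO\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Gradings and their integral models}\label{sec:models}

Regard \(G\) as a pinned split group scheme over \(\cO\), with maximal torus \(T\). Then \(\bAut G=G\rtimes\Gamma\), where \(\Gamma\) is the group of diagram automorphisms. Base change is indicated by a subscript, which we omit in expressions such as \(K[\g_1]^{G_0}\). For \(\sigma\in\Gamma\), the group \(T^\sigma\) is a torus with centralizer \(T\) (see~\cite[\S3.2]{KY}).

\begin{theorem}[{\cite[\S\S5.2--5.3]{KY}}]\label{thm:KY}
Every morphism \(\bmu_m\to\bAut G_K\) is \(G(K)\)-conjugate to a morphism into \(T^\sigma\times\langle\sigma\rangle\) that projects onto \(\langle\sigma\rangle\), where \(\sigma\in\Gamma\) has order \(q\) dividing \(m\) and prime to \(p\).
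\end{theorem}

Every morphism from \(\bmu_m\) to a split torus extends to a cocharacter. We may therefore assume that
\begin{equation}\label{eq:theta}
\theta(z)=\lambda(z)\,\iota(z^{m/q}),
\end{equation}
where \(\lambda\) is a cocharacter of \(T_0:=T^\sigma\) and \(\iota\colon\bmu_q\to\langle\sigma\rangle\) is an isomorphism. We call \(\theta\) \emph{inner} if \(q=1\) and \emph{outer} otherwise.

Since \(p\nmid q\), Equation~\eqref{eq:theta} defines \(\theta\) over \(\cO\). We obtain a grading of \(\g\) by free \(\cO\)-modules \(\g_i\). The fixed subgroup of \(\theta\) is smooth, and its identity component \(G_0\) is a reductive group scheme with Lie algebra \(\g_0\) (see~\cite[Props.~A.8.10, A.8.12]{CGP} and~\cite[Prop.~3.1.3]{Con}). It is split, with maximal torus \(T_0\). By the \emph{corresponding grading in characteristic \(0\)} we mean the grading of \(\g_\Omega\). It has the same Kac coordinates as that of \(\g_K\).

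If \(p\mid m\), then \(p\mid m/q\), and hence
\begin{equation}\label{eq:mup}
\theta|_{\bmu_p}=\lambda|_{\bmu_p}.
\end{equation}
In particular, \(\g_1\) is then contained in the span of the root vectors.

For a subtorus \(S\subseteq T_0\), the centralizer \(L=C_G(S)\) is a \(\theta\)-stable Levi subgroup over \(\cO\). Its Lie algebra \(\fl\) has components \(\fl_i=\g_i^S\), and the reductive group \(L_0=C_{G_0}(S)\) acts on \(\fl_1\).

\begin{definition}\label{def:principal}
We call \(L=C_G(S)\) \emph{principal} if \(\fl_{1,\Omega}\) contains a regular nilpotent element of \(\fl_\Omega\). We call \(\theta\) principal if this holds for \(L=G\).
\end{definition}

\subsection{Invariants and reduction modulo \texorpdfstring{\(p\)}{p}}

\begin{lemma}\label{lem:reduction}
Let \(H\) be a split reductive group scheme over \(\cO\), acting linearly on a free module \(V\) of finite rank. Put \(A=\cO[V]^H\), and let \(r\) be the Krull dimension of \(\Omega[V]^H\).
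\begin{enumerate}
\item The map \(A/pA\to K[V]^H\) is injective, and \(K[V]^H\) has Krull dimension \(r\).
\item If \(\Sigma\subseteq V_K\) is an affine subspace of dimension at least \(r\) and the restriction \(K[V]^H\to K[\Sigma]\) is surjective, then it is bijective.
\item Let \(\varphi\colon A\to A'\) be a homomorphism to a torsion-free \(\cO\)-algebra. If \(\varphi\otimes\Omega\) is bijective and \(\varphi\otimes K\) is injective, then \(\varphi\) is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have \(A\otimes\Omega=\Omega[V]^H\) and \(A\cap p\,\cO[V]=pA\). Thus \(A/pA\) embeds in \(K[V]^H\) and has the same Hilbert series as \(\Omega[V]^H\). By Seshadri's theorems~\cite{Ses}, the algebra \(A\) is finitely generated, and its homogeneous elements of positive degree cut out the null cone of \(V_K\). Hence \(K[V]^H\) is finite over \(A/pA\).

(2) A proper quotient of a finitely generated domain of dimension \(r\) has smaller dimension.

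(3) The map \(\varphi\) is injective with torsion cokernel. If \(pa'=\varphi(a)\), then \(a\in pA\), so \(a'\in\varphi(A)\). Thus the cokernel is also torsion-free.
\end{proof}

\subsection{Results in characteristic \texorpdfstring{\(0\)}{0}}

We will use the following two theorems.

\begin{theorem}[Vinberg~\cite{Vin}]\label{thm:Vinberg}
The algebra \(\Omega[\g_1]^{G_0}\) is polynomial, and it is finite over the image of \(\Omega[\g]^G\). The codimension of the null cone in \(\g_{1,\Omega}\) equals the rank.
\end{theorem}

\begin{theorem}[Reeder, Levy, Yu and Gross~\cite{RLYG}]\label{thm:RLYG}
If \(\theta\) is inner, then there is a subtorus \(S\subseteq T_0\) such that \(L=C_G(S)\) is principal and the restriction \(\Omega[\g_1]^{G_0}\to\Omega[\fl_1]^{L_0}\) is bijective.
\end{theorem}

The second theorem is proved case by case, building on~\cite{Le1,Le2}. It is formulated in~\cite{RLYG} for a \(\theta\)-stable Levi subgroup \(L\subseteq G_\Omega\) on which \(\theta\) acts through the half-sum of the positive coroots of \(L\). The connected center \(S\) of such a subgroup lies in \(G_{0,\Omega}\), and conjugating it into \(T_0\) gives the form above. In rank zero one takes \(L=T\).

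\section{The adjoint action of a regular nilpotent element}\label{sec:ad}

In this section, \(\fl\) is the Lie algebra of a split semisimple group of adjoint type over \(R=\Z_{(p)}\). Fix a base \(\Pi\) of its root system and Chevalley root vectors \(x_\alpha\). Let \(\fl=\bigoplus_{j\in\Z}\fl^j\) be the grading by height, and put
\[
\fn=\bigoplus_{j\ge1}\fl^j,\qquad e=\sum_{\alpha\in\Pi}x_\alpha .
\]
Over any algebraically closed field, the centralizer of \(e\) in the group has dimension \(|\Pi|\). This is due to Kostant in characteristic \(0\), to Springer~\cite{Spr} in good characteristic, and to Keny~\cite{Keny} in bad characteristic.

\begin{lemma}\label{lem:surjective}
If \(i\ge1\) and \(p\nmid i\), then \(\ad e\colon\fl^i_{\F_p}\to\fl^{i+1}_{\F_p}\) is surjective.
\end{lemma}

\begin{proof}
Let \(U\) be the unipotent subgroup with Lie algebra \(\fn\), and let \(J\subseteq U\) be the scheme-theoretic centralizer of \(e\). As a scheme, \(U\) is an affine space over \(R\), say of dimension \(N\). Since \(\Ad(u)e-e\) has components only in heights at least \(2\), the subscheme \(J\) is defined by \(N-|\Pi|\) equations. Its fibers have dimension at most \(|\Pi|\). Hence \(J\) is a relative complete intersection, and \(R[J]\) is flat over \(R\).

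Let \(C\) be the kernel of \(\ad e\) on \(\fn\). It is a graded direct summand of \(\fn\). Since the group is adjoint, there is \(h\in\fl^0\) that acts on each \(\fl^j\) as multiplication by \(j\). Let \(u\in J(R[J])\) be the universal point, and put
\[
y=h-\Ad(u)h\in\fn\otimes R[J].
\]
Then \([y,e]=e-\Ad(u)[h,e]=0\). By flatness, \(y\in C\otimes R[J]\).

Now let \(x\in\fl^i_{\F_p}\) satisfy \([e,x]=0\). Then \(1+\varepsilon x\) is a point of \(J\) over \(\F_p[\varepsilon]/(\varepsilon^2)\). At this point, \(y\) specializes to \(-\varepsilon[x,h]=i\varepsilon x\). Since \(p\nmid i\), it follows that \(x\in C/pC\). Thus the kernel of \(\ad e\) on \(\fl^i\) has the same dimension over \(\F_p\) as over \(\Q\). Over \(\Q\), the map \(\fl^i\to\fl^{i+1}\) is surjective by the representation theory of \(\mathfrak{sl}_2\). It is therefore surjective over \(\F_p\).
\end{proof}

\begin{proposition}\label{prop:injective}
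If \(j\ge2\) and \(j\not\equiv1\pmod p\), then \(\ad e\colon\fl^{-j}_{\F_p}\to\fl^{1-j}_{\F_p}\) is injective.
\end{proposition}

\begin{proof}
We may assume that the root system is irreducible. The statement involves only root vectors, so it does not depend on the isogeny type.

Suppose that the root system is simply laced. The Chevalley lattice carries an invariant symmetric bilinear form with \((x_\alpha,x_{-\alpha})=1\). This form pairs \(\fl^i\) perfectly with \(\fl^{-i}\) for \(i\ne0\). Up to sign, our map is the transpose of \(\ad e\colon\fl^{j-1}\to\fl^j\), so Lemma~\ref{lem:surjective} applies.

Otherwise, \(\fl_\Q\) is the fixed subalgebra of a diagram automorphism of a simply laced algebra \(\hat\fl_\Q\) of type \(A_{2n-1}\), \(D_n\) or \(E_6\). Its Chevalley root vectors are the orbit sums of those of \(\hat\fl\) (see~\cite[\S7.9]{Kac}). The inclusion preserves heights and the element \(e\), and it remains injective modulo \(p\) in nonzero heights. The assertion for \(\fl\) therefore follows from that for \(\hat\fl\).
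\end{proof}

\begin{remark}
Springer~\cite{Spr} computed the elementary divisors of \(\ad e\) on \(\fn\) type by type, and Lemma~\ref{lem:surjective} can also be read from his results. The flatness of regular centralizers appears in~\cite{YZ,Cot}. The element \(y\) is the logarithmic derivative of the grading, a standard device for comparing primitive and indecomposable elements of a graded Hopf algebra.
\end{remark}

\section{Sections over the ring of Witt vectors}\label{sec:principal}

We return to the setting of Section~\ref{sec:models} and assume that \(p\mid m\). Fix a subtorus \(S\subseteq T_0\) and put \(L=C_G(S)\).

\subsection{The principal case}

\begin{lemma}\label{lem:heights}
Suppose that \(L\) is principal. Then the root system of \((L,T)\) has a \(\sigma\)-stable base \(\Pi\) with the following properties. Here \(\fl^j\) is the component of height \(j\) with respect to \(\Pi\), and \(\fl^j_i=\fl^j\cap\fl_i\).
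\begin{enumerate}
\item There is an element \(e=\sum_{\alpha\in\Pi}c_\alpha x_\alpha\in\fl_1^1\) with all \(c_\alpha\in\cO^\times\).
\item The \(T_0\)-orbit of \(e\) is dense in \(\fl^1_1\) over \(K\).
\item If \(\fl^j_i\ne0\), then \(j\equiv i\pmod p\).
\end{enumerate}
\end{lemma}

\begin{proof}
Include a regular nilpotent element \(e'\in\fl_{1,\Omega}\) in an \(\mathfrak{sl}_2\)-triple whose neutral element \(h\) lies in \(\fl_{0,\Omega}\). After conjugating by \(L_0(\Omega)\), we have \(h\in\Lie T_{0,\Omega}\). The roots \(\alpha\) of \(L\) with \(\alpha(h)=2\) form a base \(\Pi\), which is \(\sigma\)-stable because \(\sigma\) fixes \(h\). The element \(e'\) is a combination of the \(x_\alpha\), \(\alpha\in\Pi\), with nonzero coefficients.

For a \(\sigma\)-orbit \(\Delta\subseteq\Pi\), put \(M_\Delta=\bigoplus_{\alpha\in\Delta}\cO x_\alpha\). This module is \(\theta\)-stable, and \(T_0\) acts on it by a single character. The intersection \(M_\Delta\cap\g_1\) is nonzero, since over \(\Omega\) it contains a component of \(e'\). By Equation~\eqref{eq:theta}, it is an eigenspace of \(\sigma\). As \(\sigma\) permutes the lines \(\cO x_\alpha\) cyclically, this eigenspace is spanned by one vector, all of whose coefficients are units. The sum of these vectors over all \(\Delta\) gives (1).

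The characters of \(T_0\) attached to the different orbits \(\Delta\) are linearly independent, because the orbit sums \(\sum_{\alpha\in\Delta}\alpha\) are. This gives (2).

Finally, Equation~\eqref{eq:mup} shows that \(\langle\alpha,\lambda\rangle\equiv1\pmod p\) for \(\alpha\in\Pi\). Thus \(\bmu_p\) acts on \(\fl^j\) with weight \(j\). It acts on \(\fl_i\) with weight \(i\), which proves (3).
\end{proof}

\begin{proposition}\label{prop:principal}
If \(L\) is principal, then there is a direct summand \(\fv\) of the \(\cO\)-module \(\fl_1\) such that, for \(\Sigma=e+\fv\), the restriction \(\cO[\fl_1]^{L_0}\to\cO[\Sigma]\) is an isomorphism.
\end{proposition}

\begin{proof}
Let \(\gamma\) be the sum of the positive coroots of \(L\). It is a cocharacter of \(T_0\) and acts on \(\fl^j\) with weight \(2j\). Its centralizer in \(L\) is \(T\). Hence the roots of \(L_0\) that are negative on \(\gamma\) define a Borel subgroup \(B=T_0U\) of \(L_0\), whose unipotent radical \(U\) has Lie algebra \(\bigoplus_{j\ge1}\fl_0^{-j}\). Write \(\fl_1^{\le k}=\bigoplus_{j\le k}\fl_1^j\).

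We first construct \(\Sigma\). If \(j\ge1\) and \(\fl_0^{-j}\ne0\), then \(p\mid j\) by Lemma~\ref{lem:heights}(3). The element \(e\) is conjugate to \(\sum_{\alpha\in\Pi}x_\alpha\) under the adjoint torus of \(L\). Proposition~\ref{prop:injective} therefore shows that
\[
\ad e\colon\fl_0^{-j}\longrightarrow\fl_1^{1-j}
\]
is injective modulo \(p\) for every \(j\ge1\). So its image is a direct summand. Choose a complement for each \(j\ge1\), and let \(\fv\) be the sum of these complements. Consider the action map
\begin{equation}\label{eq:action}
U\times\Sigma\longrightarrow e+\fl_1^{\le0}.
\end{equation}
Let \(t\in\mathbb G_m\) act on \(U\) by conjugation with \(\gamma(t)^{-1}\), and on \(\fl_1\) by \(t^2\Ad\gamma(t)^{-1}\). Then \eqref{eq:action} is an equivariant morphism between affine spaces with positive weights. By construction, its differential at the fixed point \((1,e)\) is bijective over \(\cO\). Hence \eqref{eq:action} is an isomorphism.

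Next we work over \(\Omega\). We have \(\fl^j=[e,\fl^{j-1}]\) for \(j\ge1\), so \(\fl_1=[e,\fl_0]\oplus\fv\). Thus \(L_0\cdot\Sigma\) is dense in \(\fl_1\), and the restriction \(\Omega[\fl_1]^{L_0}\to\Omega[\Sigma]\) is injective. Moreover, \(\fv\cap[e,\fl]=0\), so \(\fv\) lies in a complement \(\tilde\fv\) of \([e,\fl]\) in \(\fl\) that is graded by height. By Kostant's theorem~\cite{Kos}, \(\Omega[\fl]^L\) restricts onto \(\Omega[e+\tilde\fv]\), and hence onto \(\Omega[\Sigma]\). Therefore \(\Omega[\fl_1]^{L_0}\to\Omega[\Sigma]\) is bijective.

We now show that \(L_0\cdot\Sigma\) is also dense over \(K\). The submodule \(\fl_1^{\le1}\) is \(B\)-stable, and \(L_0/B\) is projective over \(\cO\). Hence the morphism of \(\cO\)-schemes
\[
L_0\times^B\fl_1^{\le1}\longrightarrow\fl_1
\]
is proper. Its image is closed, and by the previous paragraph it contains the generic point. The morphism is therefore surjective. In particular,
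\[
\fl_{1,K}=L_0(K)\cdot\fl_{1,K}^{\le1}.
\]
By Lemma~\ref{lem:heights}(2), the set \(T_0(K)\cdot(e+\fl_{1,K}^{\le0})\) is dense in \(\fl_{1,K}^{\le1}\). By \eqref{eq:action}, this set equals \(B(K)\cdot\Sigma_K\). This proves the density.

It follows that \(K[\fl_1]^{L_0}\to K[\Sigma]\) is injective. Parts (1) and (3) of Lemma~\ref{lem:reduction} complete the proof.
\end{proof}

\begin{remark}
The argument over \(\Omega\) is Panyushev's~\cite{Pan}. For \(m=1\), with small primes inverted, integral versions of \eqref{eq:action} can be found in~\cite{Ric,BC}. In our setting, the equality \(\fl_1=[e,\fl_0]\oplus\fv\) can fail over \(K\). For instance, if \(m=p\), then \(e^{[p]}\) lies in \(\fl_{0,K}\) and commutes with \(e\). This is why the density over \(K\) is deduced from properness.
\end{remark}

\subsection{Passing from a Levi subgroup to \texorpdfstring{\(G\)}{G}}

\begin{lemma}\label{lem:Levi}
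If the restriction \(\Omega[\g_1]^{G_0}\to\Omega[\fl_1]^{L_0}\) is bijective, then so is \(\cO[\g_1]^{G_0}\to\cO[\fl_1]^{L_0}\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to show that \(K[\g_1]^{G_0}\to K[\fl_1]^{L_0}\) is injective. By part (1) of that lemma, these two domains have the same dimension. So it is enough to show that the map is finite.

Let \(0\ne x\in\fl_{1,K}\) lie in the null cone of \(G_0\). By Kempf's theorem~\cite{Kem}, there is a parabolic subgroup \(P\) of \(G_{0,K}\) that contains the stabilizer of \(x\) in \(G_0(K)\), and each of whose maximal tori has a cocharacter contracting \(x\) to \(0\). Since \(S\) fixes \(x\), we can choose such a torus containing \(S\). It then lies in \(L_{0,K}\), so \(x\) is in the null cone of \(L_0\). Thus the homogeneous \(G_0\)-invariants of positive degree have no common zero in \(\operatorname{Spec}K[\fl_1]^{L_0}\) except the vertex. Since the algebras are graded, the map is finite.
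\end{proof}

\begin{corollary}\label{cor:inner}
Suppose that \(p\mid m\) and that \(\theta\) is inner or principal. Then \(\g_{1,K}\) has a Kostant section, and \(K[\g_1]^{G_0}\) is polynomial with the same degrees as \(\Omega[\g_1]^{G_0}\).
\end{corollary}

\begin{proof}
Take \(L=G\) if \(\theta\) is principal, and take \(L\) from Theorem~\ref{thm:RLYG} otherwise. By Proposition~\ref{prop:principal} and Lemma~\ref{lem:Levi}, we have \(\cO[\g_1]^{G_0}\cong\cO[\Sigma]\). Hence the composite
\[
\cO[\g_1]^{G_0}\otimes K\longrightarrow K[\g_1]^{G_0}\longrightarrow K[\Sigma]
\]
is bijective. The second map is bijective by Lemma~\ref{lem:reduction}(2), and so the first is too. The algebras of invariants over \(K\) and \(\Omega\) thus have the same Hilbert series, which determines their degrees.
\end{proof}

\section{Gradings of outer type}\label{sec:outer}

In this section, \(\theta\) is outer and \(p\mid m\). Since \(p\nmid q\), the prime \(p\) is odd if \(q=2\). By Lemma~\ref{lem:reduction}(2), a Kostant section is obtained as follows: we bound the rank by some \(r\), and find \(r\) invariants that restrict to a coordinate system on an affine subspace. The constructions below work over both \(K\) and \(\Omega\), so they also show that the degrees agree.

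\subsection{Types \texorpdfstring{\(A\) and \(D\)}{A and D} with \texorpdfstring{\(q=2\)}{q=2}}

Write \(m=2n\), so that \(n\ge3\), and let \(V\) be the natural module.

In type \(D\), the automorphism \(\sigma\) is induced by a reflection, and \(\lambda\) lifts to \(\SO(V)\). Hence \(V\) is \(\Z_m\)-graded, and its form pairs the components of opposite degrees. The space \(\g_1\) consists of the skew-adjoint operators of degree \(1\).

In type \(A\), the automorphism \(\sigma\) sends an operator to minus its adjoint with respect to an antidiagonal form with entries \(\pm1\). The cocharacter \(\lambda\) assigns weights \(a_j\in\frac12\Z\) to the basis vectors, opposite on paired vectors. Write \(a_j=\bar a_j+nk_j\) with \(0\le\bar a_j<n\). Grade \(V\) by the residues \(\bar a_j\), and multiply the \(j\)-th row of the form by \((-1)^{k_j}\). For the new form, \(\g_1\) consists of the operators of degree \(1\) whose blocks are adjoint to each other in pairs, up to signs that do not depend on the field.

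In both types, \(G_0\) is the image of the identity component of the group of graded isometries. We thus obtain the same description as in characteristic \(0\) (see~\cite[\S7]{Vin} and~\cite{Le1}). Keeping one block from each pair and renumbering, we have spaces \(V_0,\dots,V_s\) with \(s\ge1\), and an element of \(\g_1\) is a diagram
\[
V_0^*\xrightarrow{\ b_0\ }V_0\xrightarrow{\ x_1\ }V_1\longrightarrow\cdots\xrightarrow{\ x_s\ }V_s\xrightarrow{\ b_s\ }V_s^* .
\]
The maps \(x_i\) are arbitrary, and each of \(b_0\), \(b_s\) is symmetric or skew. Each of these two is either \emph{fixed} and nondegenerate, or \emph{variable} and part of the element. The group acts through \(\SO(V_i)\) or \(\Symp(V_i)\) at an end with a fixed form, and through \(\GL(V_i)\) elsewhere. Table~\ref{tab:classical} lists the possibilities, where \(d=\min_i\dim V_i\). Case (b) is type \(D\), and the other cases are type \(A\).

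\begin{table}[htbp]
\centering
\begin{tabular}{cllc}
\toprule
Case & \(b_0\) & \(b_s\) & \(r\)\\
\midrule
(a) & fixed symmetric & variable symmetric & \(d\)\\
(b) & fixed symmetric & fixed symmetric & \(d\)\\
(c) & fixed skew & variable skew & \(\lfloor d/2\rfloor\)\\
(d) & variable skew & variable symmetric & \(\lfloor d/2\rfloor\)\\
(e) & fixed symmetric & fixed skew & \(\lfloor d/2\rfloor\)\\
\bottomrule
\end{tabular}
\vspace{6pt}
\caption{Outer gradings of classical type}\label{tab:classical}
\end{table}

\begin{proposition}\label{prop:classical}
The conclusion of Corollary~\ref{cor:inner} holds for these gradings.
\end{proposition}

\begin{proof}
Put \(y=x_s\cdots x_1\) and \(X=b_0y^tb_sy\in\End V_0\). The characteristic polynomial of \(X\) is \(G_0\)-invariant and determines that of the corresponding operator on \(V\). The operator \(X\) has at most \(d\) nonzero eigenvalues. They occur in equal pairs in case (c), and in opposite pairs in cases (d) and (e). By Theorem~\ref{thm:Vinberg}, the rank of the grading is at most the number \(r\) in the table. We may assume that \(r\ge1\).

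We use the first \(r\) nonleading coefficients of \(\det(z-X)\) in cases (a) and (b), and its coefficients of degrees \(2,4,\dots,2r\) in \(X\) in cases (d) and (e). In case (c), we use the first \(r\) nonleading coefficients of \(\Pf(zb_0^{-1}-y^tb_sy)\). There are two exceptions. In case (b) with \(\dim V_0=\dim V_s=r\), the last invariant is replaced by \(\det y\). In case (e) with \(\dim V_0=2r\), it is replaced by \(\Pf X\).

Choose direct summands \(V_i'\subseteq V_i\), which are orthogonal summands at the ends with a fixed form. Let them have dimension \(r\) in cases (a) and (b), and \(2r\) otherwise, with two modifications. In the nonexceptional case (b), we may assume by symmetry that \(\dim V_s>r\), and we take \(\dim V_s'=r+1\). In the nonexceptional case (e), we take \(\dim V_0'=2r+1\).

We consider only diagrams supported on these summands. In cases (a), (c) and (d), fix all the \(x_i\) to be isomorphisms, and in case (d) also fix a nondegenerate \(b_0\). Then \(X\) depends linearly on the remaining variable \(b_s\). In cases (b) and (e), fix all but one of the \(x_i\) to be isomorphisms, so that the remaining variable is \(y\in\Hom(V_0',V_s')\). It remains to find a section in each of these linear spaces.

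(a) Here \(X\) is an arbitrary self-adjoint operator on a quadratic space of dimension \(r\). Give \(K^N\) the form with \((v_i,v_{N+1-i})=1\) and all other products zero. The matrix
\[
M_N(t)=\sum_{i=1}^{N-1}E_{i+1,i}+\sum_{j=1}^Nt_j(E_{1,j}+E_{N+1-j,N})
\]
is self-adjoint. The coefficient of \(z^{N-j}\) in its characteristic polynomial is \(-2t_j\) plus a polynomial in \(t_1,\dots,t_{j-1}\). Hence the matrices \(M_r(t)\) form a section.

(b) Let \(N\) be odd and put \(t_j=0\) for odd \(j\). Then \(M_N(t)\) interchanges the spans of the even and of the odd basis vectors. It consists of a map \(y\) from the former to the latter, together with the adjoint \(y^*\). For \(N=2r+1\), we have \(\det(z-M_N(t))=z\det(z^2-y^*y)\), which gives a section in the nonexceptional case.

In the exceptional case, take \(N=2r-1\), add an orthogonal unit vector \(w\) to the source of \(y\), and put \(y(w)=t_0v_1\). Then \(\det y=\pm t_0\). The other \(r-1\) invariants do not involve \(t_0\), since a cycle through \(w\) in the enlarged matrix has length at least \(2r\).

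(c) Here \(X\) is an arbitrary self-adjoint operator on a symplectic space of dimension \(2r\). Take \(X=C\oplus C^t\) on a pair of complementary Lagrangian subspaces, where \(C\) runs over the companion matrices of size \(r\).

In the last two cases, we use the ordinary Kostant slices of \(\mathfrak{sp}_{2r}\) and \(\mathfrak{so}_{2r}\) in characteristic different from \(2\) (see e.g.~\cite{Ric}). The even coefficients of the characteristic polynomial are coordinates on these slices, with the Pfaffian in place of the determinant for \(\mathfrak{so}_{2r}\). Each slice lies in \(e+\mathfrak b^-\), where \(e\) is a sum of simple root vectors and \(\mathfrak b^-\) is the negative Borel subalgebra. Let \(v_{\pm1},\dots,v_{\pm r}\) be the standard weight basis of the natural module.

(d) Here \(X\) is an arbitrary element of \(\mathfrak{sp}_{2r}\), and we take the Kostant slice.

(e) Suppose first that \(\dim V_0'=2r+1\). Choose a basis of \(V_0'\) consisting of hyperbolic pairs \(w_{\pm i}\) and a unit vector \(w_0\). The operator \(X\) has the same nonzero eigenvalues as
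\[
yb_0y^t=y(w_0)^2+2\sum_{i=1}^ry(w_i)\,y(w_{-i})\in S^2V_s'\cong\mathfrak{sp}_{2r}.
\]
Fix \(y(w_0)=v_r\) and \(y(w_{-i})=v_{-i}\). Then this tensor is an affine function of the vectors \(y(w_i)\), with image \(v_r^2+\langle v_{-1},\dots,v_{-r}\rangle\cdot V_s'\). The image contains \(e+\mathfrak b^-\), so the Kostant slice lifts to an affine subspace of maps \(y\).

If \(\dim V_0'=2r\), choose a symplectic basis \(w_{\pm i}\) of \(V_s'\). Up to sign,
\[
X=\sum_{i=1}^ry^*(w_i)\wedge y^*(w_{-i})\in\Lambda^2V_0'\cong\mathfrak{so}_{2r}.
\]
Fix the \(y^*(w_{-i})\) to be a basis of \(D=\langle v_{-1},\dots,v_{-(r-1)},\,v_r+v_{-r}\rangle\). Then \(X\) is a linear function of the vectors \(y^*(w_i)\), with image \(D\wedge V_0'\). This image again contains \(e+\mathfrak b^-\), and we lift the Kostant slice as before.
\end{proof}

\subsection{Type \texorpdfstring{\(E_6\)}{E6} and triality}

Number the nodes of the twisted affine diagram consecutively, starting from the short end. The labels \(n_i\) are \((1,2,3,2,1)\) for \(E_6^{(2)}\), with nodes \(3,4\) long, and \((1,2,1)\) for \(D_4^{(3)}\), with node \(2\) long. The nodes correspond to characters \(\beta_i\) of \(T_0\), whose only linear relation is \(\sum n_i\beta_i=0\). The Kac coordinates \(s_i\) satisfy \(m=q\sum n_is_i\).

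Over \(\Omega\), the \(\beta_i\) with \(s_i=0\) are the simple roots of \(G_0\). The module \(\g_1\) is the direct sum of irreducible modules \(V_i\) with lowest weights \(\beta_i\), where \(i\) runs over \(I=\{i\mid s_i=1\}\) (see~\cite[Prop.~8.6]{Kac}). A multihomogeneous invariant of the derived group of \(G_0\) is \(G_0\)-invariant exactly when its multidegree is proportional to \((n_i)_{s_i>0}\). Here the degree at a node with \(s_i\ge2\) is zero. In particular, positive rank forces all \(s_i\le1\).

\begin{proposition}\label{prop:exceptional}
The conclusion of Corollary~\ref{cor:inner} holds for outer gradings of type \(E_6\), and of type \(D_4\) with \(q=3\).
\end{proposition}

\begin{proof}
In rank zero, \(\{0\}\) is a section. So assume that the rank is positive, and hence that \(m=q\sum_{i\in I}n_i\).

Consider type \(E_6\), and let \(\zeta\in\Omega\) be a primitive \(m\)-th root of unity. The basic invariants of \(\g_\Omega\) have degrees \(d=2,5,6,8,9,12\), and \(\sigma\) acts on them by \((-1)^d\). By Theorem~\ref{thm:Vinberg}, the rank is at most the number of \(d\) with \(\zeta^d=(-1)^d\). Equality holds for the principal grading~\cite{Pan}. As \(m\) is even and has an odd prime divisor, this leaves \(m=6,10,12,18\), with bounds \(3,1,1,1\).

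The sets \(I=\{1,2\}\), \(\{2,3\}\) for \(m=10\) and \(I=\{0,1,2\}\), \(\{0,2,3\}\), \(\{1,2,4\}\), \(\{2,3,4\}\) for \(m=12\) give rank zero. Indeed, in each of them some \(V_i\) is the natural module of a factor \(\SL_2\) or \(\SL_3\) that acts trivially on the other summands. Apart from the sets in Table~\ref{tab:exceptional}, there remain \(\{0,3\}\) for \(m=6\), \(\{0,1,3,4\}\) for \(m=12\), and the set of all nodes for \(m=18\). Comparing ranks with the table shows that these three are the principal gradings.

In type \(D_4\), we have \(p=2\) and \(m=6\) or \(12\). The principal gradings have ranks \(2\) and \(1\), respectively. They correspond to \(\{0,2\}\) and \(\{0,1,2\}\), and the only other set is \(I=\{1\}\).

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{ccclll}
\toprule
Type & \(m\) & \(I\) & Derived group & \(\g_1\) & Invariants\\
\midrule
\(E_6\) & 6 & \(\{2\}\) & \(\SL_3\times\SL_3\) & \(3\otimes3\) & \(\det X\)\\
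 & 6 & \(\{0,1\}\) & \(\Spin_7\) & \(1\oplus8\) & \(y\,Q(v)\)\\
 & 6 & \(\{3,4\}\) & \(\SL_4\) & \(S^2(4)\oplus1\) & \((\det X)\,y^2\)\\
 & 6 & \(\{1,4\}\) & \(\SL_2\times\Symp_4\) & \((2\otimes4)\oplus5\) & \(f_3,\ f_6\)\\
 & 10 & \(\{0,2,4\}\) & \(\SL_2\times\SL_2\) & \(2\oplus(2\otimes2')\oplus2'\) & \((u^tXv)\det X\)\\
 & 10 & \(\{0,1,3\}\) & \(\SL_2\times\SL_2\) & \(1\oplus2\oplus(S^2(2)\otimes2')\) & \(y\det(v^2,X_1,X_2)\)\\
 & 10 & \(\{1,3,4\}\) & \(\SL_2\times\SL_2\) & \((2\otimes2')\oplus S^2(2')\oplus1\) & \((\det X)(\det Y)\,y\)\\
\(D_4\) & 6 & \(\{1\}\) & \(\SL_2\times\SL_2\) & \(2\otimes2'\) & \(\det X\)\\
\bottomrule
\end{tabular}
\vspace{6pt}
\caption{The remaining outer gradings. Groups are given up to isogeny and modules by their dimensions. The letter \(y\) is the coordinate on a one-dimensional summand, and \(Q\) is the invariant quadratic form.}\label{tab:exceptional}
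\end{table}

The principal gradings are covered by Corollary~\ref{cor:inner}, so we turn to the table. In the fourth row, write an element as \((u_1,u_2,v)\), with \(u_i\in K^4\) and \(v\in K^5\subset\Lambda^2K^4\). With \(\omega\) the symplectic form, put
\[
f_3=(u_1\wedge u_2,v),\qquad f_6=\omega(u_1,u_2)^2Q(v).
\]
In each row, the rank equals the number of listed invariants. For \(m=10\), this follows from the bound above. In the fourth row, the stabilizer of a general pair \((u_1,u_2)\) in \(\SL_2\times\Symp_4\) acts on \(K^5\) as \(\SO_4\). The derived group thus has three independent invariants, and \(G_0\) has two. The other rows are classical.

The modules \(V_i\) in the table remain irreducible in the relevant characteristic, and they are distinguished by the connected center of \(G_0\). Hence the table also describes \(\g_{1,K}\). In each row of rank one, the invariant has degree one in some coordinate, so it restricts to a coordinate on a suitable affine line.

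In the fourth row, fix \(u_1,u_2\) with \(\omega(u_1,u_2)=1\). The projection \(w\) of \(u_1\wedge u_2\) to \(K^5\) is anisotropic. Choose a hyperbolic pair \(w_\pm\) orthogonal to \(w\), and put \(v=t_1w+w_++t_2w_-\). Then \(f_3=(w,w)\,t_1\) and \(f_6=Q(w)\,t_1^2+t_2\) are coordinates on this affine plane.
\end{proof}

\section{Applications to invariants and orbits}\label{sec:applications}

\subsection{The algebra of invariants}

\begin{theorem}\label{thm:main}
Let \(G\) be a simple algebraic group of adjoint type over an algebraically closed field \(K\) of characteristic \(p>0\). Let \(\g=\bigoplus_{i\in\Z_m}\g_i\) be the grading defined by a morphism \(\bmu_m\to\bAut G\), and suppose that \(p\mid m\).
\begin{enumerate}
\item The action of \(G_0\) on \(\g_1\) has a Kostant section.
\item The algebra \(K[\g_1]^{G_0}\) is polynomial, with the same degrees as for the corresponding grading in characteristic \(0\). Every invariant lifts to an invariant over \(\cO\).
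\item The algebra \(K[\g_1]\) is a free \(K[\g_1]^{G_0}\)-module. In particular, the quotient morphism is flat.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) and the first assertion of (2) follow from Corollary~\ref{cor:inner} and Propositions~\ref{prop:classical} and~\ref{prop:exceptional}. The injection \(\cO[\g_1]^{G_0}\otimes K\to K[\g_1]^{G_0}\) is then bijective, since both sides have the same Hilbert series.

For (3), we compare the null cones over \(K\) and \(\Omega\), following Clarke and Premet~\cite{CP}. Fix a rational inner product on the rational cocharacters of \(T_0\), invariant under the Weyl group of \(G_0\). A nonzero rational cocharacter \(\nu\) defines a parabolic subgroup \(P_\nu\subseteq G_0\) and sums of weight spaces \(\g_1^{\nu=1}\subseteq\g_1^{\nu\ge1}\). Let \(Z_\nu\) be the reductive group generated by the derived group of the centralizer of \(\nu\) and the subtorus of \(T_0\) orthogonal to \(\nu\). All these objects are defined over \(\cO\).

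In any characteristic, the nonzero part of the null cone is a finite union of Hesselink strata (see~\cite{Hes,CP}). The strata correspond to the Weyl group orbits of those \(\nu\) for which \(Z_\nu\) has a nonconstant invariant on \(\g_1^{\nu=1}\). The stratum of \(\nu\) has dimension \(\dim G_0/P_\nu+\dim\g_1^{\nu\ge1}\). By Lemma~\ref{lem:reduction}(1), the same \(\nu\) occur over \(K\) and over \(\Omega\). By Theorem~\ref{thm:Vinberg}, the codimension of the null cone over \(K\) therefore equals the rank. Hence the homogeneous generators of \(K[\g_1]^{G_0}\) form a regular sequence in \(K[\g_1]\), which proves (3).
\end{proof}

The following minuscule modules arise from inner gradings of \(E_7\) with \(m=2\), and of \(E_8\) with \(m=2\) and \(m=3\). Their degrees in characteristic \(0\) are given in~\cite{Vin}.

\begin{corollary}
Each of the following representations has a Kostant section and a polynomial algebra of invariants with the indicated degrees.
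\begin{enumerate}
\item \(\SL_8\) on \(\Lambda^4K^8\) in characteristic \(2\): degrees \(2,6,8,10,12,14,18\).
\item \(\Spin_{16}\) on a half-spin module in characteristic \(2\): degrees \(2\), \(8\), \(12\), \(14\), \(18\), \(20\), \(24\), \(30\).
\item \(\SL_9\) on \(\Lambda^3K^9\) in characteristic \(3\): degrees \(12,18,24,30\).
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:tame}
The hypothesis \(p\mid m\) cannot be omitted from Theorem~\ref{thm:main}. For type \(E_8\) with \(p=5\) and \(m=1\), we have \(K[\g]^G\cong K[\Lie T]^W\), where \(W\) is the Weyl group (see~\cite{CR}). This algebra is not polynomial, by the classification of Kemper and Malle~\cite{KM}.
\end{remark}

\subsection{Orbits in the null cone}

If \(p\) is very good for \(G\), then Vinberg's proof that the null cone has finitely many orbits works for all \(m\). Indeed, the tangent space of \(G\cdot x\) at \(x\in\g_1\) is then \([\g,x]\), and \([\g,x]\cap\g_1=[\g_0,x]\). So each of the finitely many nilpotent \(G\)-orbits meets \(\g_1\) in finitely many \(G_0\)-orbits. Unlike Theorem~\ref{thm:main}, this statement does not extend to all primes dividing \(m\).

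\begin{theorem}\label{thm:infinite}
In characteristic \(2\), there is an inner \(\Z_2\)-grading of type \(D_7\) whose null cone contains infinitely many \(G_0\)-orbits.
\end{theorem}

\begin{proof}
Let \(V_0\) and \(V_1\) be quadratic spaces of dimensions \(8\) and \(6\), with forms \(Q_0=\sum_{i=1}^4a_ib_i\) and \(Q_1=\sum_{i=1}^3c_id_i\). Let \(\bmu_2\) act on their orthogonal sum, trivially on \(V_0\) and by scalars on \(V_1\). For the resulting grading, \(\g_1=\Hom(V_0,V_1)\), and \(G_0\) is the image of \(\SO(V_0)\times\SO(V_1)\). For \(\tau\in K\), define \(x_\tau\in\g_1\) by
\[
(c_1,d_1,c_2,d_2,c_3,d_3)=(a_1,\ b_3+a_4,\ a_2,\ b_4+\tau a_4,\ a_3,\ a_3).
\]
Give \(a_1,\dots,a_4\) the weights \(3,3,1,1\) and \(c_1,c_2,c_3\) the weights \(2,2,0\). Give \(b_i\) and \(d_i\) the opposite weights. In the formula for \(x_\tau\), each coordinate of \(V_1\) is expressed through coordinates of strictly larger weight. Thus a cocharacter of \(G_0\) contracts \(x_\tau\) to \(0\), and \(x_\tau\) lies in the null cone.

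We show that the orbit of \(x_\tau\) determines \(\tau\). The orbit determines, up to a linear change of coordinates on \(V_0\), the pair consisting of \(Q_0\) and
\[
Q'=Q_1\circ x_\tau=a_1(b_3+a_4)+a_2(b_4+\tau a_4)+a_3^2 .
\]
Let \(B_0\) and \(B'\) be their polar forms, and define \(X\in\End V_0\) by \(B'(u,v)=B_0(Xu,v)\). In coordinates,
\[
X(a_1,\dots,a_4;\,b_1,\dots,b_4)=(0,\,0,\,a_1,\,a_2;\ b_3+a_4,\ b_4+\tau a_4,\ 0,\ a_1+\tau a_2).
\]
Hence
\[
F:=Q_0\circ X=a_1a_2+\tau a_2^2,\qquad Q'\circ X=a_1^2 .
\]
The linear form \(a_1\) is the unique square root of \(Q'\circ X\). Let \(B_F\) be the polar form of \(F\). The vectors \(w\) with \(B_F(\,\cdot\,,w)=a_1\) are those with \(a_1(w)=0\) and \(a_2(w)=1\), and each of them satisfies \(F(w)=\tau\). So \(\tau\) is an invariant of the pair \((Q_0,Q')\), and the elements \(x_\tau\) lie in pairwise distinct orbits.
\end{proof}

\end{document}
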